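\documentclass[reqno,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cro}{cr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}

\title{The Exact Number of Pfaffians\\ in the Correlation Functions of Dimer Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The order-disorder correlation functions of planar dimer covers are known to be
Pfaffian. We show that this property, even when restricted to four-point functions,
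characterizes planar graphs. On a closed surface of Euler characteristic $\chi$ the
correlation functions are sums of $2^{2-\chi}$ Pfaffians. Our main result is that this
number is exact for all graphs of large face-width and all nonzero edge weights: no
other choice of disorder operators or of Pfaffians gives a shorter sum. We also show
that Kasteleyn's count of $4^g$ Pfaffians for the partition function in genus $g$ is
optimal for every $g$.
\end{abstract}

\section{Introduction}

The partition function of the dimer model on a planar graph is a Pfaffian
\cite{Kas,TF}. So are the correlation functions of monomers placed along the boundary
\cite{PR,GJL}. Aizenman, La\'inz Valc\'azar and Warzel \cite{ALW} proved that this
structure extends to the bulk once each monomer is accompanied by a disorder line.
The resulting order-disorder variables obey the fermionic Wick rule on every planar
graph.

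For a graph on an orientable surface of genus $g$, the partition function is a
combination of $4^g$ Pfaffians. This was stated by Kasteleyn and proved in
\cite{GL,Tes}. The terms are indexed by spin structures \cite{CR}, and there is a
non-orientable counterpart \cite{Tes,Cim}. Similar expansions are known for boundary
monomers \cite{Pham}, for matchgate networks \cite{Bra} and for the Ising model
\cite{CCK}. Less is known about how many terms are needed. Loebl and Masbaum \cite{LM}
proved an optimality statement for the Ising partition function. For dimers, the least
number of signed Pfaffians which combine to the partition function is called the
Pfaffian number of the graph \cite{Nor}. It was only recently shown to be unbounded
\cite{JML}, and the best lower bound we know of for its maximum in genus $g$ is
$(8/3)^g$, due to Pant and Singh \cite{PS}.

The purpose of this paper is to determine what becomes of the theorem of \cite{ALW}
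when planarity is dropped. We begin with its converse. If a graph admits any disorder
operators for which the four-point Wick rule holds for all weights, then it is planar
(Theorem~\ref{thm:planar}). A converse of this kind was recently obtained, by other
means, for boundary correlations of ferromagnetic spin systems \cite{EHL}.

Next we expand the order-disorder correlations on a closed surface $\Sigma$, orientable
or not, into $2^h$ Pfaffians, where $h=2-\chi(\Sigma)$ (Theorem~\ref{thm:upper}). The
case $h=0$ is the theorem of \cite{ALW}. This step adapts the known summation over spin
structures. The main result, Theorem~\ref{thm:main}, is the matching lower bound. On
every graph which is embedded with sufficiently large face-width, and for all nonzero
weights, at least $2^h$ Pfaffians are needed. The bound allows arbitrary disorder
operators, arbitrary matrices in the Pfaffians, and limits of such sums. For almost all
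weights it is already forced by the correlations among a bounded number of sites.
Appendix~\ref{app} treats the partition function, and shows that the largest Pfaffian
number in genus $g$ is exactly $4^g$.

The proofs rest on a symmetric form over $\F$ which records the signs produced by the
disorder operators. It represents van Kampen's obstruction to planarity. The use of
the rank of such forms as a measure of genus is taken from the work of Fulek and
Kyn\v{c}l \cite{FK}. To bound the number of Pfaffians we count the independent vectors
obtained by applying fermionic operators to a state. This test has been used for
Gaussian ranks in \cite{MHOA,WWLL}, where it gives exponential lower bounds. Here it
is applied in a regime in which it is exact.

\section{Dimer covers and order-disorder correlations}\label{sec:def}

Throughout, $\G=(\V,\E)$ is a finite simple graph which has at least one dimer cover,
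and $K:\E\to\C$ is an edge weight. For a set of monomers $M\subset\V$, let $\Omega(M)$
be the set of matchings which cover exactly $\V\setminus M$. Put
\[
\chi_K(\omega)=\prod_{e\in\omega}K_e,\qquad
Z_{\G,K}=\sum_{\omega\in\Omega(\emptyset)}\chi_K(\omega).
\]
A disorder operator reverses the sign of $K$ on a set of edges. At first we place no
restriction on these sets.

\begin{definition}
A \emph{disorder structure} on $\G$ consists of an ordering $\V=\{1,\dots,n\}$ and a set
$D_x\subset\E$ for each site $x$. For $M\subset\V$ of even size let
\begin{equation}\label{eq:F}
F(M)=\sum_{\omega\in\Omega(M)}\chi_K(\omega)\prod_{x\in M}(-1)^{|\omega\cap D_x|}.
\end{equation}
If $Z_{\G,K}\ne0$, the \emph{order-disorder correlation functions} are
$\langle\prod_{x\in M}\mu_x\rangle=F(M)/Z_{\G,K}$.
\end{definition}

Suppose that $\G$ is embedded in a closed connected surface $\Sigma$. Choose a point $o$
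off the graph, and simple lines $\ell_x$ from $o$ to the sites $x$ which are disjoint
apart from $o$ and cross the edges transversally. Number the sites in the cyclic order
in which their lines leave $o$, and let $D_x$ consist of the edges crossed an odd number
of times by $\ell_x$. We call such a structure \emph{canonical}. On the sphere these are
the variables of \cite{ALW}, with each line continued from the adjacent face to its
site. The complement of a tree in $\Sigma$ is connected, and a new line may leave $o$ in
any sector. Hence lines given for some of the sites can be completed to all sites, and
every ordering of $\V$ belongs to some canonical structure.

For an antisymmetric matrix $A$ let $A_M$ be its principal submatrix on $M$, with
$\Pf A_\emptyset=1$. The Wick rule says that $M\mapsto\langle\prod_{x\in M}\mu_x\rangle$
has the form $\Pf A_M$, in which case $A_{xy}=\langle\mu_x\mu_y\rangle$ for $x<y$. We
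measure its failure as follows.

\begin{definition}
A function on the even subsets of an ordered set is \emph{Pfaffian} if it has the form
$M\mapsto c\Pf A_M$, with $c\in\C$ and $A$ complex antisymmetric. The \emph{Pfaffian
rank} of a function is the least $r$ such that it is a limit of sums of $r$ Pfaffian
functions.
\end{definition}

Allowing limits only strengthens the lower bounds. The Pfaffian rank does not increase
when a function is restricted to the subsets of a smaller set. It is also the same for
$F$ and for $M\mapsto F(\V\setminus M)$. This follows from the density of the invertible
matrices ($n$ is even) and from Jacobi's identity
\begin{equation}\label{eq:jacobi}
\Pf A_{\V\setminus M}=\Pf A\cdot\Pf\widehat A_M,\qquad
\widehat A_{xy}=(-1)^{x+y}(A^{-1})_{xy}.
\end{equation}

\section{The crossing form and its homological representation}

We identify sets of edges with vectors in $\F^{\E}$ and extend functions of pairs of
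edges bilinearly. A \emph{cycle} is a set of edges in which all degrees are even. Two
edges are \emph{disjoint} if they have no common site. For a symmetric function $b$ of
pairs and a set $S$ we write $b(S)=\sum_{\{e,f\}\subset S}b(e,f)$, where the sum runs
over unordered pairs of distinct elements.

Given a disorder structure, let $D_x(e)$ be the indicator of $e\in D_x$, and define,
modulo two,
\[
\delta(e,f)=\sum_{x\in f}D_x(e)+\sum_{x\in e}D_x(f),\qquad
\cro(e,f)=\#\{(x,y)\in e\times f: x<y\}.
\]
The form $\delta$ is symmetric, has zero diagonal, and vanishes on pairs of cycles. For
disjoint pairs of sites, $\cro$ indicates whether they interlace. For disjoint paths
$P,P'$, the value $\cro(P,P')$ indicates whether their pairs of endpoints interlace. The
\emph{crossing form} is defined on disjoint edges by
\[
\beta(e,f)=\cro(e,f)+\delta(e,f).
\]

\begin{lemma}[Signs of matchings]\label{lem:signs}
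Let $K'_e=K_e\prod_{x\notin e}(-1)^{D_x(e)}$. Then
\begin{equation}\label{eq:signs}
F(M)=\sum_{\omega\in\Omega(M)}(-1)^{\delta(\omega)}\chi_{K'}(\omega).
\end{equation}
\end{lemma}

\begin{proof}
For $e\in\omega\in\Omega(M)$, the sites outside $e$ are those of $M$ and those of the
other edges of $\omega$. So, modulo two,
$\sum_{x\in M}D_x(e)=\sum_{x\notin e}D_x(e)+\sum_{f\in\omega\setminus\{e\}}\sum_{x\in f}D_x(e)$.
Now sum over $e\in\omega$.
\end{proof}

Let $\G$ be embedded in $\Sigma$. The space $H_1=H_1(\Sigma;\F)$ has dimension
$h=2-\chi(\Sigma)$, and carries the nondegenerate symmetric intersection form
$a\cdot a'$. Given canonical lines, let $z_e\in H_1$ be the class of the loop
$\ell_u\cup e\cup\ell_v$, where $e=uv$, and let $z(S)=\sum_{e\in S}z_e$. For a cycle $C$
the lines cancel in pairs, so $z(C)$ is the homology class $[C]$. We call a symmetric
bilinear form $b$ on $\F^\E$ \emph{homological} if $b(C,C')=[C]\cdot[C']$ for all cycles
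$C,C'$.

\begin{lemma}[Intersection parities]\label{lem:hom}
For a canonical structure, $\beta(e,f)=z_e\cdot z_f$ for all disjoint edges $e,f$. For
an arbitrary disorder structure, $\beta$ agrees on disjoint edges with a homological
form.
\end{lemma}

\begin{proof}
The loops of $e$ and $f$ cross at $o$ exactly when the two pairs of sites interlace.
Their other intersections are the crossings of $e$ with the lines of $f$ and of $f$ with
the lines of $e$, whose number has parity $\delta(e,f)$. This is the first claim. For the
second, choose a canonical structure with the given ordering, and denote its form by
$\delta^0$. Then $b(e,f)=z_e\cdot z_f+\delta^0(e,f)+\delta(e,f)$ is homological and
agrees with $\beta$ on disjoint edges.
\end{proof}

\section{Pfaffian structure as a criterion for planarity}

For a set $M$ of four sites, the Wick rule is the vanishing of
\begin{equation}\label{eq:wick}
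F(\emptyset)F(M)-\sum_{\{\pi_1,\pi_2\}}(-1)^{\cro(\pi_1,\pi_2)}F(\pi_1)F(\pi_2),
\end{equation}
where the sum runs over the three pairings of $M$.

\begin{theorem}[Wick rule and planarity]\label{thm:planar}
The following are equivalent.
\begin{enumerate}[i.]
\item $\G$ is planar.
\item For some disorder structure, the Wick rule holds at all orders whenever
$Z_{\G,K}\ne0$.
\item For some disorder structure, the four-point Wick rule holds for all $K$ in a subset
of $(0,\infty)^\E$ of positive measure.
\end{enumerate}
\end{theorem}

There are only finitely many disorder structures. So on a non-planar graph, for almost
all positive weights, every one of them violates the four-point rule. This includes
non-planar graphs whose partition function is a single Pfaffian, such as the Heawood
graph.

\begin{proof}
That i.\ implies ii.\ is the theorem of \cite{ALW}; it is also the case $h=0$ of
Theorem~\ref{thm:upper} below. Clearly ii.\ implies iii. Assume iii., so that
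\eqref{eq:wick} vanishes identically as a polynomial in $K'$. We first show that
\begin{equation}\label{eq:paths}
\beta(P,P')=0
\end{equation}
whenever $P,P'$ are disjoint paths and the sites outside them have a dimer cover
$\omega$.

Split $P$ into its two alternating matchings $P_0,P_1$, and $P'$ into $P'_0,P'_1$. Put
$\omega_{ij}=\omega\cup P_i\cup P'_j$, and let $M$ consist of the four endpoints. The
monomial $\chi_{K'}(P)\chi_{K'}(P')\chi_{K'}(\omega)^2$ arises from exactly two unordered
pairs of matchings, $\{\omega_{00},\omega_{11}\}$ and $\{\omega_{01},\omega_{10}\}$. Each
of them contributes to one product in \eqref{eq:wick}, and the two contributions must
cancel. Their signs in \eqref{eq:signs} differ by the parity
\[
\delta(\omega_{00})+\delta(\omega_{11})+\delta(\omega_{01})+\delta(\omega_{10})
=\delta(P,P').
\]
Since $n$ is even, the lengths of $P$ and $P'$ have the same parity. If they are odd,
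the two products are $F(\emptyset)F(M)$ and $F(\partial P)F(\partial P')$, and
cancellation means $\delta(P,P')=\cro(P,P')$. If they are even, the two products belong
to the other two pairings of $M$. Exactly one of the three pairings interlaces, so
cancellation again means $\delta(P,P')=\cro(P,P')$. This proves \eqref{eq:paths}.

Now fix a dimer cover $\omega_0$. We show that $\beta(e,f)=0$ for all disjoint edges
$e,f$, by induction on the number of these two edges which are not in $\omega_0$. At each
of the four sites of $e\cup f$ attach its edge of $\omega_0$, unless that edge has both
ends among the four sites. This extends $e,f$ to disjoint paths $P,P'$ whose complement
is covered by edges of $\omega_0$. Nothing is attached to an edge which itself lies in
$\omega_0$. So all terms of the sum $\beta(P,P')$ other than $\beta(e,f)$ vanish by
induction, and \eqref{eq:paths} gives $\beta(e,f)=0$.

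Finally, place the sites in order on a circle and draw the edges as chords in general
position. For each edge $e$ and each site $x\notin e$ with $D_x(e)=1$, pull a thin finger
of $e$ around $x$. This changes the parity of the number of crossings of $e$ with another
edge $f$ exactly when $x\in f$. In the resulting drawing, disjoint edges $e,f$ cross
$\beta(e,f)=0$ times modulo two. By the Hanani--Tutte theorem \cite{Han,Tut}, a graph
with a plane drawing in which any two disjoint edges cross evenly is planar.
\end{proof}

\section{Pfaffian expansion on a surface}\label{sec:upper}

Let $\Q$ be the set of functions $q:H_1\to\mathbb Z/4$ satisfying
\[
q(a+a')=q(a)+q(a')+2\,a\cdot a'.
\]
Such a function is determined by its values on a basis, which are free apart from the
condition $q(a)\equiv a\cdot a \pmod 2$. So $|\Q|=2^h$, and the elements of $\Q$ are
obtained from any one of them by adding the functions $a\mapsto2\,a\cdot a'$,
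$a'\in H_1$. Put
\[
c_q=2^{-h}\sum_{a\in H_1}i^{-q(a)}.
\]
Orthogonality of characters gives
\begin{equation}\label{eq:gauss}
\sum_{q\in\Q}c_q\,i^{q(a)}=1\quad(a\in H_1),\qquad
|c_q|^2=4^{-h}\sum_{a'}i^{q(a')}\sum_a(-1)^{a\cdot a'}=2^{-h}.
\end{equation}
For a canonical structure, let $A^q$ be the antisymmetric matrix with
$A^q_{uv}=i^{q(z_e)}K'_e$ for each edge $e=uv$ with $u<v$, and with zero entries on
non-edges.

\begin{theorem}[Pfaffian expansion]\label{thm:upper}
For a graph embedded in $\Sigma$ and a canonical disorder structure,
\begin{equation}\label{eq:upper}
F(M)=\sum_{q\in\Q}c_q\Pf A^q_{\V\setminus M}
\end{equation}
for all even $M\subset\V$. Thus $F$ has Pfaffian rank at most $2^h$. If $Z_{\G,K}\neq0$
and the matrices $A^q$ are invertible, as is the case for almost all $K$, then
\[
\Big\langle\prod_{x\in M}\mu_x\Big\rangle
=\sum_{q\in\Q}\frac{c_q\Pf A^q}{Z_{\G,K}}\;\Pf\big(\widehat{A^q}\big)_M .
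\]
\end{theorem}

\begin{proof}
For a matching $\omega$, Lemma~\ref{lem:hom} gives
$\prod_{e\in\omega}i^{q(z_e)}=i^{q(z(\omega))}(-1)^{\beta(\omega)}$. The sign of $\omega$
in the expansion of a Pfaffian is $(-1)^{\cro(\omega)}$. Therefore
\begin{equation}\label{eq:Aq}
\Pf A^q_{\V\setminus M}
=\sum_{\omega\in\Omega(M)}i^{q(z(\omega))}(-1)^{\delta(\omega)}\chi_{K'}(\omega).
\end{equation}
Multiply by $c_q$, sum over $q$, and use \eqref{eq:gauss} and \eqref{eq:signs}. This is
\eqref{eq:upper}. The remaining assertions follow from \eqref{eq:jacobi} and the fact
that $\Pf A^q$ is a nonzero polynomial in $K$.
\end{proof}

On the sphere there is a single term, and $\Pf A^q=Z_{\G,K}$. The Wick rule then holds
whenever $Z_{\G,K}\ne0$.

\section{Optimality of the Pfaffian expansion}

From now on $h\ge1$. The \emph{face-width} of an embedded graph is the least number of
points in which a non-contractible closed curve meets it. Our main result is the
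following.

\begin{theorem}[Exact number of Pfaffians]\label{thm:main}
For each closed surface $\Sigma$ with $h=2-\chi(\Sigma)\ge1$ there are constants $w$ and
$n_0$ with the following property. Let $\G$ be embedded in $\Sigma$ with face-width at
least $w$, and equip it with an arbitrary disorder structure.
\begin{enumerate}[i.]
\item For every weight $K$ which vanishes on no edge, $F$ has Pfaffian rank at least
$2^h$. For canonical structures the rank is exactly $2^h$.
\item There is a set $W$ of $n_0$ sites such that, for all $K$ outside a proper algebraic
subset of $\C^\E$, the restriction of $F$ to the subsets of $W$ has Pfaffian rank at
least $2^h$.
\end{enumerate}
\end{theorem}

For example, the uniform dimer model on a large even square torus needs exactly four
Pfaffians, however the disorder operators are chosen.

The hypothesis on the face-width cannot simply be omitted. The indicator function of a
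single even set is a limit of Pfaffian functions, so the rank never exceeds $2^{n-1}$,
whereas a complete graph on $n$ sites embeds only in surfaces with $h$ at least of order
$n^2$. We have not tried to optimize $w$ or $n_0$, and we do not determine the rank for
graphs of small face-width.

The proof has an algebraic part and a topological part, linked by the following notion.
Given a symmetric $\F$-valued function $b$ of disjoint edges, a \emph{$k$-frame} is a
matching $e_1,\dots,e_k,f_1,\dots,f_k$ for which the matrix $(b(e_i,f_j))$ is invertible.
We shall use twice the Schur complement formula. If the square matrix $b(R,R')$ is
invertible, then the matrix with an added row $e$ and an added column $f$ is singular if
and only if
\begin{equation}\label{eq:schur}
b(e,f)=b(e,R')\,b(R,R')^{-1}\,b(R,f).
\end{equation}

Introduce anticommuting variables $\xi_x$, and write $\xi_M$ for their product over $M$
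in increasing order. We identify a function $f$ with $\sum_Mf(M)\xi_M$. The Pfaffian
functions are then the elements $c\exp(\sum_{x<y}A_{xy}\xi_x\xi_y)$. For a set $\omega$
of disjoint pairs, $\prod_{e\in\omega}\xi_e=(-1)^{\cro(\omega)}\xi_{\bigcup\omega}$.

\begin{lemma}[Frames force many Pfaffians]\label{lem:alg}
For each $h\ge1$ there is an $N$ such that the following holds. Let $\Lambda$ be a set of
$m=2hN$ disjoint pairs which is the union of $N$ $h$-frames for $b$, and let
$\kappa_e\ne0$ for $e\in\Lambda$. Then
\begin{equation}\label{eq:Phi}
\Phi=\sum_{S\subset\Lambda}(-1)^{b(S)}\prod_{e\in S}\kappa_e\xi_e
\end{equation}
has Pfaffian rank at least $2^h$.
\end{lemma}

\begin{proof}
For an element $\Psi$ of the algebra on the $2m$ variables, let $d_p(\Psi)$ be the
dimension of the span of all $a_1\cdots a_p\Psi$, where each $a_j$ is multiplication by
some $\xi_x$ or a derivative $\partial/\partial\xi_x$. This is the rank of a matrix
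depending linearly on $\Psi$, so it is subadditive and lower semicontinuous. If $\Psi$ is
Pfaffian, then $a_1\cdots a_p\Psi$ is $\Psi$ times a polynomial of degree at most $p$.
Consequently, if $\Phi$ has Pfaffian rank $r$,
\begin{equation}\label{eq:dpup}
d_p(\Phi)\le r\sum_{j\le p}\binom{2m}{j}\le r\,\frac{(2m+p)^p}{p!}.
\end{equation}

For a lower bound, choose $T\subset\Lambda$ with $|T|=p$, and mark one site $u_e$ of each
pair $e=\{u_e,v_e\}\in T$. Given $S_1\subset T$, apply to $\Phi$ the derivatives
$\partial/\partial\xi_{v_e}$ for $e\in S_1$ and the factors $\xi_{u_e}$ for
$e\in T\setminus S_1$. Only the terms with $S\cap T=S_1$ survive, and the result is a
nonzero multiple of
\[
\prod_{e\in T}\xi_{u_e}\sum_{S_2\subset\Lambda\setminus T}
(-1)^{b(S_2)+b(S_1,S_2)}\prod_{e\in S_2}\kappa_e\xi_e .
\]
Let $\rho(T)$ be the rank of $b$ with rows in $T$ and columns in $\Lambda\setminus T$. As
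$S_1$ varies we obtain $2^{\rho(T)}$ distinct characters $S_2\mapsto(-1)^{b(S_1,S_2)}$,
and hence that many independent vectors. Different choices of $T$ and of the marks
involve disjoint sets of monomials. So $d_p(\Phi)\ge2^p\sum_T2^{\rho(T)}$. Comparison
with \eqref{eq:dpup} gives
\begin{equation}\label{eq:mean}
r\ \ge\ \Big(\frac{2m-2p}{2m+p}\Big)^p\;\mathbb E\big[2^{\rho(T)}\big],
\end{equation}
where $T$ is a uniformly random subset of size $p$.

Assume $N\ge2(p+h)$, and draw the elements of $T$ one at a time. We maintain disjoint
sets $R,R'$, initially empty, with $b(R,R')$ invertible. Suppose $e\notin R'$ has just
been drawn and $|R|<h$. If some undrawn $f\notin R'$ makes
$b(R\cup\{e\},R'\cup\{f\})$ invertible, add $e$ to $R$ and $f$ to $R'$.

Before each draw, at least $N-p-h\ge N/2$ of the frames contain neither a drawn element
nor an element of $R'$. While $|R|<h$, each of these frames contains an $e$ for which the
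step succeeds. Otherwise \eqref{eq:schur} would hold for all entries of its $h\times h$
matrix, which would then have rank at most $|R|$. Thus each step succeeds with
conditional probability at least $N/(2m)=1/(4h)$, until $|R|=h$. The probability that an
element of $R'$ is ever drawn is at most $ph/(m-p)$. It follows that
\[
\mathbb P(\rho(T)\ge h)\ \ge\
\mathbb P\big(\mathrm{Bin}(p,\tfrac1{4h})\ge h\big)-\frac{ph}{m-p}.
\]
Choose $p$ so that the binomial probability exceeds $1-2^{-h}$. For large $N$, the right
side of \eqref{eq:mean} then exceeds $2^h-1$.
\end{proof}

The topological part of the proof supplies the frames. Recall that a matching is
\emph{induced} if no other edge of the graph joins two of its sites.

\begin{lemma}[Frames on a surface]\label{lem:top}
For each $\Sigma$ and $N$ there is a $w$ such that the following holds. If $\G$ is
embedded in $\Sigma$ with face-width at least $w$, and $b$ is a homological form on
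$\F^\E$, then $\G$ has an induced matching which is the union of $N$ disjoint $h$-frames
for $b$.
\end{lemma}

We prove this first, without the word ``induced'', for a suitable simplicial
triangulation $\T$ of $\Sigma$. Given a set $X$ of its vertices, call a vertex \emph{far}
from $X$ if its graph distance to $X$ is at least two. Call a triangle far from $X$ if
its three vertices are. We say that $\T$ is \emph{$t$-fine} if, whenever $|X|\le t$, each
class of $H_1$ is represented by a cycle of the dual graph which visits only triangles
far from $X$. Each class is then also represented by a cycle of $\T$ through far
vertices.

Such triangulations exist for every $t$. Represent each element of a basis of $H_1$ by
$2t+1$ closed curves, so that no point lies on three of all these curves. Fix a
Riemannian metric. By compactness there is an $\varepsilon>0$ such that no ball of radius
$\varepsilon$ meets three curves. If $|X|\le t$, each basis element has a representative
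which avoids the $\varepsilon$-balls around $X$. Hence every triangulation of mesh less
than $\varepsilon/10$ is $t$-fine.

\begin{lemma}[Frames in a triangulation]\label{lem:tri}
If $\T$ is $(4hN+7h)$-fine and $b$ is a homological form on its edge space, then $\T$ has
a matching which is the union of $N$ disjoint $h$-frames for $b$.
\end{lemma}

\begin{proof}
Choose vertex-disjoint $h$-frames greedily, and suppose that the process stops before $N$
are found. Delete their vertices. In the remaining graph take a $k$-frame $(R,R')$ with
$k$ maximal, so that $0\le k<h$, and delete its vertices as well. For the remaining edges
let $B(e,f)$ be the right side of \eqref{eq:schur}. Then $\rank B\le k$, and by maximality
$B(e,f)=b(e,f)$ whenever $e,f$ are disjoint. We will deduce that $\rank B\ge h$.

We use the following observation. Suppose that a matrix indexed by simplices has rank at
most $s$ and vanishes on disjoint pairs. Choose at most $s$ simplices whose columns span
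its column space. Then the row of every simplex disjoint from these is zero.

The matrix $B+B^{\mathsf T}$ has rank at most $2k$ and vanishes on disjoint edges. After
deleting at most $4k$ more vertices, we may thus assume that $B$ is symmetric. Then
$L=B+b$ is symmetric and vanishes on disjoint edges. For the remaining triangles, the
matrix $L(\partial\tau,\partial\tau')$ vanishes on disjoint pairs. It equals
$B(\partial\tau,\partial\tau')$ because $b$ is homological, so its rank is at most $k$.
Delete at most $3k$ more vertices to make it zero. The set $X$ of all deleted vertices has
size at most $4h(N-1)+11h$, and
\begin{equation}\label{eq:faces}
L(\partial\tau,\partial\tau')=0\qquad
\text{for all triangles $\tau,\tau'$ which avoid $X$.}
\end{equation}

We claim that $L(C,C')=0$ for cycles $C,C'$ through vertices far from $X$. Write $C_v$ for
the set of edges of $C$ at $v$. Since $L$ vanishes on disjoint edges,
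\[
L(C,C')=\sum_vL_v(C_v,C'_v),
\]
where $L_v$ is a symmetric form on the edges at $v$. Here each diagonal entry $L(e,e)$ is
assigned to one end of $e$.

Let $v$ be far from $X$. The \emph{corners} $\tau_v=(\partial\tau)_v$ of the triangles at
$v$ span the even sets of edges at $v$, and their sum is zero. If $\tau,\tau'$ share only
$v$, then $L_v(\tau_v,\tau'_v)=0$ by \eqref{eq:faces}. If they are the two triangles along
an edge $e$ at $v$, put $\lambda_v(e)=L_v(\tau_v,\tau'_v)$. By symmetry of $L_v$, this
does not depend on the order of $\tau,\tau'$. As the corners sum to zero, it follows that
$L_v(\tau_v,\tau_v)=\lambda_v(e)+\lambda_v(e')$ for $\tau_v=\{e,e'\}$. We have thus
verified on a spanning set that
\[
L_v(C_v,C'_v)=\sum_{e\in C_v\cap C'_v}\lambda_v(e).
\]
If both ends of $e=uv$ are far from $X$, then \eqref{eq:faces}, applied to the two
triangles along $e$, gives $\lambda_u(e)+\lambda_v(e)=0$. Summation over $v$ proves the
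claim.

On these cycles we therefore have $B(C,C')=[C]\cdot[C']$. They represent all of $H_1$, by
fineness. So $\rank B\ge h>k$, a contradiction.
\end{proof}

To pass to general graphs we use a theorem of Robertson and Seymour \cite{RS}, in the form
given in \cite[Theorem 5.9.2]{MT}. \emph{For each graph embedded in a closed surface
$\Sigma$ other than the sphere there is a $w$ such that every graph embedded in $\Sigma$
with face-width at least $w$ contains it as a surface minor.} That is, the given embedded
graph is obtained, up to a homeomorphism of $\Sigma$, by deletions and by contractions of
edges in the surface.

\begin{proof}[Proof of Lemma~\ref{lem:top}]
Take $\T$ as in Lemma~\ref{lem:tri}, and apply this theorem to the graph of its
barycentric subdivision $\T'$. For each simplex $s$ of $\T$, that is, each vertex of
$\T'$, we obtain a tree $Y_s\subset\G$. These trees are disjoint, and collapsing them
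turns a subgraph of $\G$ into the graph of $\T'$. The collapse is a homotopy equivalence
of surfaces, so it preserves the intersection form.

Any edge of $\G$ between distinct trees $Y_s,Y_{s'}$ becomes an edge of $\T'$ or an arc
inside a triangle of $\T'$. In both cases $s$ and $s'$ are adjacent in $\T'$, so one of
these simplices contains the other.

Choose a root in $Y_u$ for each vertex $u$ of $\T$. For an edge $e=uv$ of $\T$, let $P_e$
be the path between the two roots which runs through $Y_u,Y_e,Y_v$ and collapses to $e$.
By the previous paragraph, if $e,f$ are disjoint then $P_e,P_f$ are disjoint and no edge
of $\G$ joins them.

The form $(e,f)\mapsto b(P_e,P_f)$ is homological on $\T$, so Lemma~\ref{lem:tri} provides
$N$ vertex-disjoint $h$-frames for it. For each of them, $\det(b(P_{e_i},P_{f_j}))\ne0$.
Expanding the determinant linearly in its rows and columns, we find edges
$e'_i\in P_{e_i}$ and $f'_j\in P_{f_j}$ with $\det(b(e'_i,f'_j))\ne0$. All these edges
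together form the required induced matching.
\end{proof}

We can now assemble the proof of the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $N$ from Lemma~\ref{lem:alg}, then $w$ from Lemma~\ref{lem:top}, and set $n_0=4hN$.
By Lemma~\ref{lem:hom}, the crossing form $\beta$ extends to a homological form $b$.

For part i., Lemma~\ref{lem:signs} gives
\[
\sum_{J}F(\V\setminus J)\,\xi_J
=\sum_{\omega}(-1)^{\beta(\omega)}\prod_{e\in\omega}K'_e\xi_e ,
\]
where $\omega$ runs over all matchings of $\G$. This element has the same Pfaffian rank as
$F$. Let $\Lambda$ be the induced matching provided by Lemma~\ref{lem:top}, and set
$\xi_x=0$ at the sites it does not cover. The rank does not increase, and since $\Lambda$
is induced, what remains is \eqref{eq:Phi} with $\kappa_e=K'_e$. So the rank is at least
$2^h$. For canonical structures, Theorem~\ref{thm:upper} gives equality.

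For part ii., fix a dimer cover $\omega_0$, and let $e_x$ be its edge at $x$. For $e=uv$
put $P_e=e+e_u+e_v\in\F^\E$. This is the edge $e$ if $e\in\omega_0$, and otherwise an
alternating path of length three. Since $\sum_{e\in C}P_e=C$ for every cycle $C$, the form
$b'(e,f)=b(P_e,P_f)$ is homological. Let $\Lambda$ be the induced matching which
Lemma~\ref{lem:top} provides for $b'$. The paths $P_e$, $e\in\Lambda$, are then disjoint.
Let $W$ be the set of their $n_0$ endpoints.

Consider the weight which is one on $\omega_0\cup\Lambda$ and zero elsewhere. For
$M\subset W$, we have $F(M)=0$ unless $M=\bigcup_{e\in S}\partial P_e$ for some
$S\subset\Lambda$. In that case the only contributing matching is
$\omega_0+\sum_{e\in S}P_e$. The function $\omega\mapsto\delta(\omega)$ is quadratic on
$\F^\E$, with associated bilinear form $\delta$. Hence, by \eqref{eq:signs},
\[
F(M)=\pm\prod_{e\in S}\kappa_e\prod_{\{e,f\}\subset S}(-1)^{\delta(P_e,P_f)},
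\]
where the overall sign and the signs $\kappa_e=\pm1$ do not depend on $S$. Reordering
$\xi_M$ into $\prod_{e\in S}\xi_{\partial P_e}$ contributes the factors
$(-1)^{\cro(P_e,P_f)}$. Therefore
\[
\sum_{M\subset W}F(M)\xi_M
=\pm\sum_{S\subset\Lambda}(-1)^{b'(S)}\prod_{e\in S}\kappa_e\,\xi_{\partial P_e},
\]
which has rank at least $2^h$ by Lemma~\ref{lem:alg}.

The functions of rank less than $2^h$ form the closure of the image of a polynomial map,
which is an algebraic set. As $F$ is polynomial in $K$, the weights for which its
restriction lies in this set form an algebraic subset of $\C^\E$. We have just found a
weight outside it.
\end{proof}

\appendix

\section{The partition function}\label{app}

For a single number the notion of Pfaffian rank is empty. For the partition function one
therefore asks for an identity of polynomials in $K$,
\begin{equation}\label{eq:kast}
Z_{\G,K}=\sum_{j=1}^r\gamma_j\Pf\big(\alpha^j_{uv}K_{uv}\big),
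\end{equation}
with constants $\gamma_j$ and constant antisymmetric matrices $\alpha^j$. The
\emph{Pfaffian number} of $\G$ is the least $r$ for which this holds with real $\gamma_j$
and with $\alpha^j_{uv}=\pm1$ on the edges. In the lower bound we allow arbitrary complex
values.

\begin{theorem}[Optimality of Kasteleyn's formula]\label{thm:kast}
Each closed surface with $h\ge1$ carries a cubic graph for which every identity
\eqref{eq:kast} has $r\ge2^h$. In particular, the largest Pfaffian number of a graph
embeddable in the orientable surface of genus $g$ is exactly $4^g$.
\end{theorem}

\begin{proof}
In the orientable case $h=2g$ and each $q\in\Q$ takes only even values. Then
\eqref{eq:upper} with $M=\emptyset$ is the known upper bound $4^g$. It remains to
construct the graph.

Let $\T$ be a $2^{h+1}$-fine triangulation and $Y$ its dual cubic graph. Following Fisher
\cite{Fis}, obtain $\G$ by replacing each vertex of $Y$ with a small triangle. The dimer
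covers of $\G$ correspond to the cycles $C$ of $Y$. The cover $\omega_C$ consists of the
edges of $Y$ outside $C$ and, at each vertex visited by $C$, the side of the small triangle
which joins the two edges of $C$. The cycle $\omega_C+\omega_\emptyset$ is homologous to
$C$.

Choose canonical lines for the ordering used in \eqref{eq:kast}, and fix $q_0\in\Q$. For
$M=\emptyset$, equations \eqref{eq:signs} and \eqref{eq:Aq} show that the sign
$(-1)^{\cro(\omega)}$ of a dimer cover is $i^{q_0(z(\omega))}$ times a product of nonzero
constants attached to its edges. Also,
$-q_0(z(\omega_C))=-q_0(z(\omega_\emptyset)+[C])$ is a constant plus $q([C])$, for some
$q\in\Q$. Comparing the coefficients of $\chi_K(\omega_C)$ in \eqref{eq:kast}, and
rescaling the $\gamma_j$, we obtain
\[
i^{q([C])}=\sum_{j=1}^r\gamma_j\prod_{v\in Y}\varphi_{j,v}(C_v).
\]
Here $\varphi_{j,v}$ is a function of the four even sets of edges at $v$.

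Suppose that $r<2^h$. For a set $X$ of vertices of $\T$, let $Y_X$ be the subgraph of $Y$
induced by the triangles which avoid $X$. Consider the pairs $(X,J)$, with
$J\subset\{1,\dots,r\}$ and $|X|\le2(r-|J|)$, for which there are coefficients
$\gamma'_j$ such that
\begin{equation}\label{eq:XJ}
i^{q([C])}=\sum_{j\in J}\gamma'_j\prod_{v\in Y_X}\varphi_{j,v}(C_v)
\qquad\text{for all cycles $C$ of $Y_X$.}
\end{equation}
The pair $(\emptyset,\{1,\dots,r\})$ qualifies. Choose one with $|J|$ minimal.

Let $xy$ be an edge of $\T$ with both ends far from $X$, and let $C^x,C^y$ be the dual
cycles around $x$ and $y$. For $C^0\in\{0,C^x,C^y,C^x+C^y\}$ let $\Theta_j(C^0)$ be the
product of $\varphi_{j,v}(C^0_v)$ over the triangles $v$ which contain $x$ or $y$. Apply
\eqref{eq:XJ} to $C+C^0$, where $C$ is a cycle of $Y_{X\cup\{x,y\}}$. Since $C^0$ is
null-homologous, we get \eqref{eq:XJ} for $X\cup\{x,y\}$ with the coefficients
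$\gamma'_j\Theta_j(C^0)$. The same then holds for any affine combination of these four
coefficient vectors. If some $\Theta_j$ with $j\in J$ were zero or non-constant, such a
combination would remove the term $j$, contrary to minimality. So each $\Theta_j$ is a
nonzero constant.

Fix $j\in J$ and omit it from the notation. If the triangle $v$ is far from $X$, each of
the four values of $\varphi_v$ is a factor of some $\Theta(C^0)$, and so is nonzero. We can
therefore solve for $\theta_{v,e}\ne0$ such that
$\varphi_v(C_v)=\varphi_v(\emptyset)\prod_{e\in C_v}\theta_{v,e}$. Let $e$ be an edge of
$Y$ joining two far triangles $u,v$, and let $xy$ be the edge of $\T$ dual to it. Only $u$
and $v$ are visited by both $C^x$ and $C^y$, so all other factors cancel in the ratio
\[
1=\frac{\Theta(C^x)\,\Theta(C^y)}{\Theta(0)\,\Theta(C^x+C^y)}
=(\theta_{u,e}\theta_{v,e})^2 .
\]
Let $\mathcal Z$ be the group of cycles of $Y$ which visit only far triangles. On
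$\mathcal Z$, each term of \eqref{eq:XJ} is a constant times
$\prod_{e=uv\in C}\theta_{u,e}\theta_{v,e}$, which we have just shown to be a character.

Since $|X|\le2^{h+1}$, the map $\mathcal Z\to H_1$ is onto. The Fourier coefficients of
$i^q$ on $H_1$ are the numbers $\overline{c_{q'}}$, $q'\in\Q$, and none of them vanishes,
by \eqref{eq:gauss}. So the left side of \eqref{eq:XJ} involves exactly $2^h$ characters
of $\mathcal Z$, whereas the right side involves at most $r<2^h$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ALW} M.~Aizenman, M.~La\'inz Valc\'azar, S.~Warzel, Pfaffian correlation
functions of planar dimer covers, arXiv:1609.02824.

\bibitem{Bra} S.~Bravyi, Contraction of matchgate tensor networks on non-planar graphs,
arXiv:0801.2989.

\bibitem{CCK} D.~Chelkak, D.~Cimasoni, A.~Kassel, Revisiting the combinatorics of the 2D
Ising model, arXiv:1507.08242.

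\bibitem{Han} Ch.~Chojnacki (H.~Hanani), \"Uber wesentlich unpl\"attbare Kurven im
dreidimensionalen Raume, Fund. Math. 23 (1934).

\bibitem{Cim} D.~Cimasoni, Dimers on graphs in non-orientable surfaces, arXiv:0804.4772.

\bibitem{CR} D.~Cimasoni, N.~Reshetikhin, Dimers on surface graphs and spin structures I,
II, arXiv:math-ph/0608070 and arXiv:0704.0273.

\bibitem{EHL} D.~van Engelenburg, L.~Heeney, M.~Lis, Double cluster swapping for spin
models: Pfaffian relations and sharpness, arXiv:2609.01362.

\bibitem{Fis} M.~E.~Fisher, On the dimer solution of planar Ising models, J. Math. Phys. 7
(1966).

\bibitem{FK} R.~Fulek, J.~Kyn\v{c}l, $\mathbb Z_2$-genus of graphs and minimum rank of
partial symmetric matrices, arXiv:1903.08637.

\bibitem{GL} A.~Galluccio, M.~Loebl, On the theory of Pfaffian orientations I, Electron. J.
Combin. 6 (1999).

\bibitem{GJL} A.~Giuliani, I.~Jauslin, E.~H.~Lieb, A Pfaffian formula for monomer-dimer
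partition functions, arXiv:1510.05027.

\bibitem{JML} E.~Junchaya, A.~A.~A.~Miranda, C.~L.~Lucchesi, Lower bounds for the Pfaffian
number of graphs, arXiv:2603.00334.

\bibitem{Kas} P.~W.~Kasteleyn, Dimer statistics and phase transitions, J. Math. Phys. 4
(1963).

\bibitem{LM} M.~Loebl, G.~Masbaum, On the optimality of the Arf invariant formula for graph
polynomials, arXiv:0908.2925.

\bibitem{MHOA} R.~Matsuda, M.~Hoshino, M.~Oshikawa, Y.~Ashida, Quantum computational
resources and conformal field theory: unifying spins, bosons, and fermions,
arXiv:2607.05343.

\bibitem{MT} B.~Mohar, C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University
Press, 2001.

\bibitem{Nor} S.~Norine, Drawing 4-Pfaffian graphs on the torus, Combinatorica 29 (2009).

\bibitem{PS} P.~Pant, R.~Singh, Exponential lower bounds for the Pfaffian number of graphs,
arXiv:2605.21077.

\bibitem{Pham} A.~M.~Pham, A Pfaffian formula for the monomer-dimer model on surface
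graphs, arXiv:1705.00992.

\bibitem{PR} V.~B.~Priezzhev, P.~Ruelle, Boundary monomers in the dimer model, Phys. Rev. E
77 (2008).

\bibitem{RS} N.~Robertson, P.~D.~Seymour, Graph minors VII. Disjoint paths on a surface,
J. Combin. Theory Ser. B 45 (1988).

\bibitem{TF} H.~N.~V.~Temperley, M.~E.~Fisher, Dimer problem in statistical mechanics: an
exact result, Phil. Mag. 6 (1961).

\bibitem{Tes} G.~Tesler, Matchings in graphs on non-orientable surfaces, J. Combin. Theory
Ser. B 78 (2000).

\bibitem{Tut} W.~T.~Tutte, Toward a theory of crossing numbers, J. Combin. Theory 8 (1970).

\bibitem{WWLL} F.~Wei, K.-W.~Wu, Z.~Liu, Z.-W.~Liu, Robust exponential lower bounds for
fermionic and bosonic Gaussian ranks, arXiv:2610.02172.

\end{thebibliography}

\end{document}
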